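\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\slcs}{\texttt{SLCS}}
\newcommand{\slcsG}{\texttt{SLCS}$_{\gamma}$}
\newcommand{\slcsE}{\texttt{SLCS}$_{\eta}$}
\newcommand{\up}{{\uparrow}}
\newcommand{\sups}{{\Uparrow}}
\newcommand{\seen}[2]{#1\langle #2\rangle}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\PLR}{\mathsf{PLR}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ext}{\rightsquigarrow}
\newcommand{\closedefi}{\hfill$\bullet$}
\newcommand{\closeex}{\hfill$\clubsuit$}
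\newcommand{\closerem}{\hfill$\divideontimes$}

\begin{document}

\title[Polyhedral Reachability and the Fundamental Group]{Polyhedral Reachability and the Fundamental Group: Realisation, Classification and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polyhedral model checking evaluates the reachability logics \slcsG{} and \slcsE{} on meshes, and minimisation replaces a mesh by a finite Kripke model satisfying the same formulas. In this work we determine which finite models arise from a given shape, for every compact connected piecewise linear manifold of dimension at least three. For \slcsE, a finite connected frame is realised on the cube iff an associated finitely presented group is finite. For \slcsG{} a similar criterion holds, together with local conditions. On an arbitrary manifold, finiteness becomes a finite-index condition. The proof carries out coset enumeration inside the manifold.

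This yields a classification of the logics of these manifolds. The \slcsE{} logic of $M$ is included in that of $N$ iff some continuous map $M\to N$ has an image of finite index in the fundamental group. For \slcsG{} one needs, in addition, exactly that $\dim M\ge\dim N$. Furthermore, for each $n\ge3$ the logic of all $n$-manifolds is finitely axiomatisable and decidable, whereas the logic of every single one is $\Pi^0_1$-complete. The same holds for the logic of convex polyhedra as for a single manifold: it has no recursive axiomatisation.
\end{abstract}

\maketitle

\section{Introduction and Related Work}\label{sec:intro}

Spatial model checking analyses images and geometric objects by evaluating logical formulas at each of their points. Its usual language is the Spatial Logic for Closure Spaces (\slcs)~\cite{CLLM16}, which has been used, for instance, to segment medical scans~\cite{BCLM19}. In~\cite{BCG+22} the technique was carried over to \emph{polyhedral models}, i.e.\ coloured meshes. The logic used there, \slcsG, has one modality: $\gamma(\Phi_1,\Phi_2)$ holds where a path starts that leads through $\Phi_1$ to $\Phi_2$. The fragment \slcsE, in which the starting point must satisfy $\Phi_1$ too, is the subject of~\cite{BBC+26}. That paper characterises logical equivalence by a bisimilarity and reduces each mesh to a minimal Kripke model, which can be smaller by orders of magnitude.

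In applications the underlying shape is usually fixed: it is a block of tissue, a building or a machine part, and only the colouring varies. Which minimal models can then occur? Which specifications can be met on that shape, and how much of its topology do the logics detect?

For the closure modality $\Diamond$ alone the answers are known. The logic detects dimension~\cite{BMMP18}, the logic of convex polyhedra is finitely axiomatisable~\cite{ABGM23}, and the logic of a manifold depends on nothing but its dimension~\cite{Dek23}. With reachability, the logic $\PLR$ of \emph{all} polyhedra has been axiomatised and is decidable~\cite{BBCFG24}; see~\cite{GF26} for general topological spaces. The completeness proof for $\PLR$ realises a finite poset on its nerve, over whose shape one has no control. The next example shows that the shape matters.

\begin{exa}\label{ex:cycle}
Take four colours, numbered modulo $4$. Require that each connected region of colour $i$ borders on regions of colours $i-1$ and $i+1$, and on none of colour $i+2$. This can be written in \slcsE. A solid torus cut into four segments satisfies the specification, but no colouring of a cube does. Indeed, a path that keeps moving on to the next colour must eventually revisit a region. It then closes up to a loop that winds around the cycle of colours, and such a loop cannot be contracted.\closeex
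\end{exa}

We show that, from dimension three onwards, obstructions of this kind are the only global ones. The main contributions are the following, where $M$ is a compact connected piecewise linear manifold of dimension $n\ge3$, possibly with boundary.
\begin{itemize}
\item A characterisation of the finite models that are realised on $M$, for \slcsG{} (Theorem~\ref{thm:main}) and for \slcsE{} (Theorem~\ref{thm:weak}). On a convex polyhedron, the only global condition is that a group read off from the model be finite (Corollary~\ref{cor:cube}).
\item A classification of the logics of manifolds by continuous maps with finite-index image on fundamental groups (Theorem~\ref{thm:class}). Cavities in a solid are invisible to the logics, tunnels and knots are visible, and a closed hyperbolic manifold is determined by its logic.
\item A finite axiomatisation, and decidability, of the logic of all $n$-manifolds. It coincides with the logic of all solids in $\reals^n$ (Theorem~\ref{thm:axioms}).
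\item $\Pi^0_1$-completeness of both logics of $M$, and of both logics of convex polyhedra (Theorem~\ref{thm:undec}). The axiomatisation of~\cite{ABGM23} therefore has no counterpart with reachability. Moreover, the size of the smallest mesh of a cube with a given minimal model has no computable bound.
\end{itemize}

The finite-index condition, and the threshold of three dimensions, come from topology. Smale showed that open maps satisfy the condition~\cite{Sma57}. Walsh proved that, conversely, a map from a manifold of dimension at least three to a polyhedron is homotopic to an open surjection if it satisfies the condition~\cite{Wal75,Wal76}. Theorem~\ref{thm:weak} can be seen as a polyhedral counterpart of this result. Walsh's maps are in general not piecewise linear, and they do not control the dimensions of the preimages of cells, which \slcsG{} observes. Our construction is independent of his. It is a geometric form of Todd--Coxeter enumeration~\cite{TC36}, organised by means of Stallings' foldings~\cite{Sta83}. The local conditions on posets are those of~\cite{ABGM23}. Undecidability over Euclidean spaces was known for languages with a connectedness predicate~\cite{KNPZ13}. That predicate is not invariant under bisimulation and cannot be expressed in \slcsG.

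Section~\ref{sec:back} collects background material. Section~\ref{sec:real} defines realisations and derives necessary conditions for their existence, which Section~\ref{sec:build} shows to be sufficient. Section~\ref{sec:weak} treats \slcsE. The consequences for the logics are drawn in Section~\ref{sec:logics}, and Section~\ref{sec:concl} concludes. Proofs of auxiliary results are given in Appendix~\ref{apx}.

\section{Background and Notation}\label{sec:back}

A group homomorphism \emph{has finite index} if its image has finite index. A continuous map between connected polyhedra has finite index if the induced homomorphism of fundamental groups does. Base points are omitted where they play no role.

\subsection{Polyhedra and Manifolds}
Polyhedra are compact. A \emph{cell} of a triangulation $K$ is the relative interior $\sigma^\circ$ of a simplex $\sigma$. We identify $K$ with its poset of cells under the face relation, and write $K^{(j)}$ for its $j$-skeleton. A set is \emph{polyhedral} if it is a union of cells of some triangulation. Finitely many polyhedral sets always admit a common triangulation.

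A \emph{manifold} is a compact connected piecewise linear (PL) manifold, possibly with boundary. We use the following standard facts~\cite{Hud69,RS72}.
\begin{itemize}
\item[(M1)] In a triangulated $n$-manifold, every cell is a face of an $n$-cell, and every $(n-1)$-cell is a face of at most two. The cells strictly above a cell of codimension at least $2$ form a connected poset.
\item[(M2)] Let $U$ be a connected open subset of a manifold and $Q$ a subpolyhedron of codimension at least $2$. Then $U\setminus Q$ is connected and $\pi_1(U\setminus Q)\to\pi_1(U)$ is onto. It is an isomorphism if the codimension is at least $3$.
\item[(M3)] Let $M$ be an $n$-manifold and $L$ a triangulation of an $m$-manifold $N$. Every map $M\to N$ is homotopic to a PL map $h$ with $\dim h^{-1}(L^{(j)})\le n-m+j$ for all $j$.
\end{itemize}
For (M3), embed $M$ in the interior of $N\times[0,1]^q$ as the graph of a PL approximation, shift it into general position with respect to the finitely many polyhedra $L^{(j)}\times[0,1]^q$ \cite[Ch.~IV]{Hud69}, and project to $N$.

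A \emph{gallery} is a sequence of $n$-cells in which consecutive members share an $(n-1)$-cell. By (M2), any two $n$-cells of a connected open union of cells are joined by a gallery inside it.

\subsection{Frames and Posets}
A \emph{frame} $W$ is a finite non-empty set with a reflexive relation $R$. A \emph{walk} is a sequence in which consecutive nodes are related by $R$ or its converse, and $W$ is \emph{connected} if any two nodes are joined by a walk. A walk $a_0,\dots,a_\ell$ is a \emph{$\pm$-path} if $\ell\ge2$, $a_0Ra_1$ and $a_\ell Ra_{\ell-1}$.

The simplicial complex $X(W)$ has as simplices the sets of nodes that can be listed as $a_0,\dots,a_k$ with $a_iRa_j$ whenever $i\le j$. Maps preserving $R$ induce simplicial maps. For a poset, $X$ is the order complex. For a triangulation $K$, it is the barycentric subdivision. An open union of cells deformation retracts onto the order complex of those cells.

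Let $F$ be a finite poset. We put $\up a=\{b\mid b\ge a\}$ and $\sups a=\up a\setminus\{a\}$. The \emph{depth} $d(a)$ is the largest $d$ for which there is a chain $a=a_0<\dots<a_d$. We write $F_k$ for the subposet of elements of depth at most $k$.

\subsection{The Logics and Their Minimal Models}
A \emph{polyhedral model} on $P$ assigns to each proposition letter a union of cells of a fixed triangulation of $P$. The formulas of \slcsG{} are built from letters with $\neg$, $\land$ and $\gamma$. A point $x$ satisfies $\gamma(\Phi_1,\Phi_2)$ if there is a path $\pi:[0,1]\to P$ with $\pi(0)=x$ such that $\pi(1)$ satisfies $\Phi_2$ and $\pi(t)$ satisfies $\Phi_1$ for $0<t<1$. On a frame with a valuation, $\pm$-paths take the place of paths. We put
\[
\eta(\Phi_1,\Phi_2)=\Phi_1\land\gamma(\Phi_1,\Phi_2),\qquad \Diamond\Phi=\gamma(\Phi,\top),\qquad \forall\Phi=\neg\eta(\top,\neg\Phi).
\]
The fragment \slcsE{} has $\eta$ as its only modality. The operator $\Diamond$ denotes closure, and in a connected model $\forall\Phi$ says that $\Phi$ holds everywhere. A point satisfies the same formulas as its cell does in the cell poset model~\cite[Theorem~4.4]{BCG+22}.

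We write $\Log_\gamma(P)$ and $\Log_\eta(P)$ for the sets of formulas of the two languages that hold everywhere in all polyhedral models on $P$. Both are invariant under PL homeomorphism.

Fix one of the languages. A finite Kripke model is \emph{reduced} if distinct nodes have distinct theories. It is a \emph{minimal model of} a polyhedral model $\calP$ if it is reduced and the theories of its nodes are exactly those of the points of $\calP$. For \slcsE{} such a model is computed in~\cite{BBC+26}. Its relation is reflexive, but need not be a partial order.

\section{Realisations of Finite Models}\label{sec:real}

In this section we express in geometric terms what it means for a finite model to come from a polyhedron, and we find the conditions this imposes on the model.

\begin{defi}[Labelling]
A \emph{labelling} of a polyhedron $P$ is a map $f$ from $P$ to a finite set, with polyhedral fibres. A triangulation is \emph{adapted} if $f$ is constant on its cells. We let $\seen fx$ be the set of labels $b$ such that $x$ lies in the closure of $f^{-1}(b)$. A \emph{piece} is a connected component of a fibre. A piece \emph{touches} $a$ if its closure contains a point labelled $a$. It \emph{borders on} $a$ if it touches $a$ or meets the closure of $f^{-1}(a)$.\closedefi
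\end{defi}

\begin{defi}[Weak realisation]
A \emph{weak realisation} of a frame $W$ on $P$ is a labelling $f:P\to W$ such that:
\begin{itemize}
\item[(W1)] $f(x)Rb$ for all $x\in P$ and $b\in\seen fx$;
\item[(W2)] if $aRb$, then every piece labelled $b$ touches $a$;
\item[(W3)] if $aRb$, then every piece labelled $a$ borders on $b$.\closedefi
\end{itemize}
\end{defi}

\begin{defi}[Realisation]
A labelling $f$ with values in a poset $F$ is \emph{continuous} if $\seen fx\subseteq\up f(x)$ for all $x$. It is \emph{open at $x$} if $\seen fx\supseteq\up f(x)$, and \emph{interior} if it is continuous and open at every point. A piece labelled $b$ is \emph{full} if it touches every $a\le b$. A \emph{realisation} of $F$ is an interior labelling all of whose pieces are full.\closedefi
\end{defi}

Thus a realisation is a weak realisation that is open at every point. Interior labellings are the open polyhedral maps of~\cite{ABGM23}, and realisations are a polyhedral form of the up-down morphisms of~\cite{BBCFG24}.

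In an adapted triangulation, the cells of a piece form a connected poset. By (W2) and (W3), a weak realisation therefore has the following \emph{lifting property}: every walk in $W$ from the label of a cell $\sigma$ is, up to repetitions, the image of a walk of cells from $\sigma$. In particular, it is onto when $W$ is connected. The next lemma is proven in Appendix~\ref{apx:transfer}.

\begin{lem}\label{lem:transfer}
Let $f:P\to W$ be a weak realisation, and pull a valuation on $W$ back to $P$. Then $x$ and $f(x)$ satisfy the same \slcsE{} formulas. If $f$ is a realisation, they satisfy the same \slcsG{} formulas.\qed
\end{lem}

Take a letter $p_a$ for each node $a$, and let $\mathit{one}$ say that exactly one of these letters holds. For a frame $W$ and a poset $F$, define
\begin{align*}
\chi^\eta_W&=\forall\Bigl(\mathit{one}\land\bigwedge_{\text{not }aRb}\neg\eta(p_b,p_a)\land\bigwedge_{aRb}\bigl(p_b\to\eta(p_b,p_a)\bigr)\land\bigwedge_{aRb}\bigl(p_a\to\eta(p_a\lor p_b,p_b)\bigr)\Bigr),\\
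\chi^\gamma_F&=\chi^\eta_F\land\forall\bigwedge_{a\le b}(p_a\to\Diamond p_b).
\end{align*}
The following result, proven in Appendix~\ref{apx:char}, links realisations to satisfiability and to minimisation.

\begin{prop}\label{prop:char}
Let $P$ be a connected polyhedron and $\calK$ a Kripke model on a connected frame $W$ that is reduced for \slcsE. The following are equivalent:
\begin{enumerate}
\item $W$ has a weak realisation on $P$;
\item $\chi^\eta_W$ is satisfiable on $P$;
\item $\calK$ is a minimal model of some polyhedral model on $P$.
\end{enumerate}
The same holds for connected posets, with realisations, $\chi^\gamma$ and \slcsG.\qed
\end{prop}

Every frame carries a reduced model, with one letter for each node. We now define the local and the global condition for realisability on a manifold.

\begin{defi}[Admissible poset]
A finite poset $F$ is \emph{$n$-admissible} if, for every $a\in F$, we have $d(a)\le n$, the set $\sups a$ has at most two elements when $d(a)=1$, and $\sups a$ is connected when $d(a)\ge2$. If $F$ is also connected, its \emph{group} is $G(F)=\pi_1(X(F_2))$.\closedefi
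\end{defi}

An element of greatest depth is minimal. If its depth is at least $2$, its neighbours form a connected set, so deleting it preserves connectedness. Hence $F_2$ and $F_1$ are connected, and $G(F)$ is well defined.

\begin{defi}[Sketch]
A \emph{sketch} of $F$ on an $n$-manifold $M$ is a continuous labelling $g:M\to F$ with $\dim g^{-1}(a)\le n-d(a)$ for all $a$.\closedefi
\end{defi}

In other words, a sketch is an order-preserving map from the cell poset of a triangulation to $F$ that does not increase depth. It need not be onto: the constant map to a maximal element is a sketch. Every interior labelling is a sketch, because a chain above the label of a cell lifts to a chain above the cell.

For a sketch $g$, the complement of the open set $U=g^{-1}(F_2)$ has codimension at least $3$, so $\pi_1(U)\cong\pi_1(M)$. Recording the labels along a loop in $U$ defines a homomorphism
\[
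g_*:\pi_1(M)\to G(F).
\]
It is induced by the continuous map from $U$ to the finite space $F_2$~\cite{McC66}, and so does not depend on a triangulation. The next lemma is proven in Appendix~\ref{apx:nec}.

\begin{lem}\label{lem:nec}
Let $W$ be a connected frame and $F$ a connected poset.
\begin{enumerate}
\item A weak realisation of $W$ on a connected polyhedron $P$ induces a map $P\to X(W)$ of finite index. The index is at most the number of pieces with any given label.
\item If $f$ is a realisation of $F$ on an $n$-manifold, then $F$ is $n$-admissible and $f_*$ has finite index.\qed
\end{enumerate}
\end{lem}

The main theorem says that these conditions are sufficient.

\begin{thm}\label{thm:main}
Let $M$ be a manifold of dimension $n\ge3$ and $F$ a finite connected poset. Then $F$ has a realisation on $M$ if and only if $F$ is $n$-admissible and has a sketch $g$ on $M$ such that $g_*$ has finite index.
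\end{thm}

\section{Building a Realisation}\label{sec:build}

In this section we prove Theorem~\ref{thm:main}. We fix a manifold $M$ of dimension $n\ge3$ and a connected $n$-admissible poset $F$. A sketch is turned into a realisation in three steps.

\smallskip\noindent\textbf{Step 1:} The sketch is made open.

\noindent\textbf{Step 2:} The $n$-dimensional pieces are made full. This is where the finite index is used.

\noindent\textbf{Step 3:} The other pieces are made full, in order of decreasing depth.

\smallskip\noindent We first introduce the bookkeeping and the operations that are needed.

\subsection{Chambers and the Chamber Graph}
Elements of $F$ of depth $0$ are \emph{rooms}, and those of depth $1$ are \emph{walls}. A wall is \emph{one-sided} or \emph{two-sided} according to the number of rooms above it. Let $\Gamma$ be the graph whose vertices are the rooms and whose edges are the two-sided walls. For $c$ of depth $2$, let $\Gamma_c$ be the subgraph of vertices and edges above $c$.

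Up to subdivision and pendant edges, $\Gamma$ is $X(F_1)$ and $\Gamma_c$ is $X(\sups c)$. So these graphs are connected, and $X(F_2)$ arises by attaching a cone to each $X(\sups c)$. For a room $r_0$, van Kampen's theorem gives
\[
G(F)=\Pi/\Lambda,\qquad\text{where }\Pi=\pi_1(\Gamma,r_0)
\]
and $\Lambda$ is generated by the elements $vuv^{-1}$, with $u$ a closed walk in some $\Gamma_c$ and $v$ a walk from $r_0$ to its starting point. It suffices to take walks $u$ that traverse all of $\Gamma_c$: if $u'$ is such a walk, any other is a quotient $(uu')u'^{-1}$ of two of them. We call these elements $vuv^{-1}$ \emph{relators}.

Let $f$ be a sketch. Its $n$-cells are labelled by rooms, and its $(n-1)$-cells by rooms or walls. A \emph{chamber} is a piece labelled by a room; it is an open set. Two distinct chambers are \emph{$w$-adjacent} if they lie on the two sides of an $(n-1)$-cell labelled $w$. The \emph{chamber graph} $\Gamma_f$ has the chambers as vertices and one $w$-edge for each $w$-adjacent pair. It is connected by (M2). The labels define a projection $\Gamma_f\to\Gamma$, which collapses the edges between equally labelled chambers.

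Fix a base chamber, let $r_0$ be its label, and let $H_f\le\Pi$ be the image of $\pi_1(\Gamma_f)$. Equivalently, $H_f$ consists of the classes of the walks spelled by closed galleries from the base chamber. By (M2) every loop in $M$ is homotopic to one that follows a gallery. Hence $H_f\Lambda/\Lambda$ is the image of $f_*$.

\begin{defi}[Extension]
For sketches $f$ and $f'$ we write $f\ext f'$ if each piece of $f$ has been assigned a piece of $f'$ with the same label, its \emph{successor}, in such a way that:
\begin{enumerate}
\item a successor touches every label that the original piece touches;
\item the successors of $w$-adjacent chambers are $w$-adjacent or equal.
\end{enumerate}
Pieces of $f'$ that are not successors are \emph{new}.\closedefi
\end{defi}

The relation $\ext$ is transitive. The base chamber is always passed on to its successor, so that $f\ext f'$ implies $H_f\subseteq H_{f'}$.

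\subsection{Insertion}
The first operation adds new pieces inside a chamber.

\begin{defi}[Pattern]
Let $r$ be a room, $a\le r$ and $k\ge1$. An \emph{$(a,r)$-pattern} of dimension $k$ is an interior labelling $h$ of a $k$-simplex $D$ that equals $r$ near $\partial D$ and satisfies $\sups a\subseteq h(D)\subseteq\up a$. It is \emph{onto} if it takes the value $a$.\closedefi
\end{defi}

\begin{defi}[Insertion]\label{def:ins}
Let $f$ be a sketch on a manifold of dimension $m\ge2$. Let $\tau$ be an $m$-dimensional convex polytope in the manifold, with $f=r$ on $\tau^\circ$, and let $a<r$. Let $\theta\subseteq\tau$ be a simplex with $1\le\dim\theta\le m-1$ such that
\[
\theta^\circ\subseteq\tau^\circ,\qquad \partial\tau\setminus\theta\text{ is connected},\qquad f(x)\le a\text{ for all }x\in\theta\cap\partial\tau.
\]
Choose a simplex $D\subseteq\tau^\circ$ of dimension $m-\dim\theta$ that is transverse to $\theta$ and has the same barycentre, and let $Z$ be the convex hull of $\theta\cup D$. Each point of $Z\setminus\partial\theta$ is of the form $(1-t)u+tv$, with $u\in\partial\theta$, $0<t\le1$ and a unique $v\in D$.

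To \emph{insert} an $(a,r)$-pattern $h$ on $D$ \emph{along $\theta$}, give each such point the label $h(v)$, give the points of $\partial\theta\cap\tau^\circ$ the label $a$, and leave all other labels unchanged.\closedefi
\end{defi}

When $\theta$ is a segment, $Z$ is a spindle with cross-section $h$, pinched at both ends. In our uses $\theta\cap\partial\tau$ is empty, a proper face of $\theta$, or (for $m\ge3$) a pair of points. In each case $\partial\tau\setminus\theta$ is connected. The next two lemmas are proven in Appendices~\ref{apx:ins} and~\ref{apx:pat}.

\begin{lem}\label{lem:ins}
The result $f'$ of an insertion is a sketch, and $f\ext f'$. It is open on $\tau^\circ$, at every point where $f$ is open, and at every point of $\partial\theta$ that it labels $a$. New pieces have labels in $\up a$. The successor of the chamber containing $\tau^\circ$ contains the points of $Z\setminus\partial\theta$ with $v\in\partial D$, and has $\partial\theta$ in its closure.\qed
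\end{lem}

\begin{lem}\label{lem:pat}
Let $r$ be a room, $a\le r$ and $k\ge1$. If $d(a)\le k+1$, there is an $(a,r)$-pattern of dimension $k$. If $d(a)\le k$, there is one that is onto.\qed
\end{lem}

Three insertions with $\theta\subseteq\tau^\circ$ can be made in any chamber $C$, with label $r$ say. They preserve interiority. We keep writing $C$ for the successor of $C$.
\begin{itemize}
\item \emph{Wall bubble.} Let $w$ be a wall between $r$ and $r'\ne r$. Insert the one-dimensional pattern $r,w,r',w,r$ along an $(n-1)$-simplex. This creates exactly one chamber and one edge of $\Gamma_f$, a $w$-edge joining that chamber to $C$.
\item \emph{Relator bubble.} Let $u$ be a closed walk at $r$ that traverses all of $\Gamma_c$. Label an interval with the successive rooms and walls of $u$, and add an isolated point for each one-sided wall above $c$, within a stretch labelled by its room. This is a $(c,r)$-pattern. Insert it along an $(n-1)$-simplex. Both ends of $D$ lie in $C$, so $u$ now lifts to a closed walk at $C$.
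\item \emph{Point bubble.} For $a<r$, insert an $(a,r)$-pattern of dimension $n-1$ along a segment. Afterwards $C$ touches $a$.
\end{itemize}

\subsection{Folding}
The second operation merges chambers. An interior labelling is \emph{folded} if adjacent chambers have different labels and no chamber is $w$-adjacent to two chambers for the same $w$. This means that $\Gamma_f\to\Gamma$ is an immersion. The next lemma, proven in Appendix~\ref{apx:fold}, joins chambers by tubes. It depends on the fact that, for $n\ge3$, a tube does not disconnect the chamber it passes through.

\begin{lem}\label{lem:fold}
For every interior labelling $f$ there is a folded one $f'$ such that $f\ext f'$ and $f'$ has no new pieces.\qed
\end{lem}

A non-empty set $S$ of chambers is \emph{saturated} if each $C\in S$ is $w$-adjacent to a member of $S$ for every two-sided wall $w$ below the label of $C$. A folded labelling is \emph{complete} if the set of all its chambers is saturated and every chamber is full.

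\begin{lem}\label{lem:sat}
Let $f$ be an interior labelling with a saturated set of full chambers. If $f\ext f'$ and $f'$ is folded, then $f'$ is complete.
\end{lem}

\begin{proof}
Chambers adjacent across a two-sided wall have different labels, so their successors are distinct. Hence the successors of the given chambers form a saturated set $S$ of full chambers. Since $f'$ is folded, a member of $S$ has at most one edge for each two-sided wall and no other edges. So all its neighbours are in $S$. As $\Gamma_{f'}$ is connected, $S$ contains every chamber.
\end{proof}

\subsection{The Three Steps}

\begin{lem}[Step 1]\label{lem:step1}
For every sketch $g$ there is an interior labelling $f$ with $H_g\subseteq H_f$.
\end{lem}

\begin{proof}
Take a triangulation adapted to $g$. If all $n$-cells above an $(n-1)$-cell have the same label, give it that label too. The result $f$ is a sketch, and galleries spell the same walks as before, so $H_f=H_g$. Any other $(n-1)$-cell lies between two different rooms. Its label is a wall below both, and by admissibility that wall is below no further room. Hence $f$ is open on all cells of dimension $n$ and $n-1$.

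The points at which a sketch is not open form a union of cells of any adapted triangulation. Let $j\le n-2$ be the dimension of this set. We show how to lower $j$ by insertions, which proves the lemma.

Let $\sigma$ be a $j$-simplex on whose relative interior $f$ is not open, and let $a$ be the label there. Choose an $n$-simplex containing $\sigma$, with label $r$; then $a<r$. Let $\tau_\sigma$ consist of the points of this $n$-simplex whose barycentric coordinates at the vertices of $\sigma$ are at least as large as all their other coordinates. It is an $n$-dimensional convex polytope with $\sigma\subseteq\partial\tau_\sigma$, and different $\sigma$ give polytopes with disjoint interiors. Let $\theta$ be the cone on $\sigma$ from a point of $\tau_\sigma^\circ$. Then $\theta\cap\partial\tau_\sigma=\sigma$, and $f\le a$ on $\sigma$ by continuity.

Since $f$ is a sketch, $d(a)\le n-j$. So Lemma~\ref{lem:pat} provides an $(a,r)$-pattern of dimension $n-j-1$, which we insert along $\theta$. By Lemma~\ref{lem:ins} the labelling becomes open on $\sigma^\circ$, and stays open wherever it was. Once this is done for each $\sigma$, openness can fail only on the $(j-1)$-skeleton.
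\end{proof}

\begin{lem}[Step 2]\label{lem:step2}
If there is an interior labelling $f$ such that $H_f\Lambda$ has finite index in $\Pi$, then there is a complete labelling.
\end{lem}

\begin{proof}
Put $H=H_f\Lambda$. It has finite index in a finitely generated group, and so is finitely generated. Hence it is generated by $H_f$ and finitely many relators $vuv^{-1}$. For each of them, use wall bubbles to lift $v$ to a walk from the base chamber, and add a relator bubble for $u$ in the chamber where this walk ends. Then apply Lemma~\ref{lem:fold}. We obtain a folded labelling, again called $f$, with $H\subseteq H_f$.

An immersed connected graph embeds in the covering space that corresponds to the image of its fundamental group~\cite{Sta83}. So a folded labelling with $H\subseteq H_f$ has at most $[\Pi:H]\cdot|F_0|$ chambers. If some chamber has no $w$-edge for a two-sided wall $w$ below its label, add a wall bubble for $w$ in it. The labelling stays folded and gains one chamber. By the bound this process stops, and then the set of all chambers is saturated.

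Finally, add point bubbles in each of these chambers, one for every element strictly below its label. Their successors form a saturated set of full chambers. Lemmas~\ref{lem:fold} and~\ref{lem:sat} now give a complete labelling.
\end{proof}

\begin{lem}[Step 3]\label{lem:step3}
Let $f$ be complete, let $B$ be a piece with label $b$ of depth at least $1$, and let $a<b$. There is a complete $f'$ with $f\ext f'$ such that the successor of $B$ touches $a$ and all new pieces have labels in $\sups b$.
\end{lem}

\begin{proof}
Choose $y\in B$ and a chamber $C$ with $y$ in its closure. Its label $r$ is above $b$. Since $C$ is full, its closure contains a point $x$ labelled $a$. Take a gallery of distinct $n$-cells inside $C$, from one with $y$ in its closure to one with $x$ in its closure. Join $y$ to $x$ by the polygonal arc through the barycentres of these $n$-cells and of the $(n-1)$-cells between them.

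Let $y=q_0,\dots,q_m=x$ be the vertices of the arc and $\theta_i$ the segment from $q_{i-1}$ to $q_i$. Surround each $\theta_i$ by a thin bipyramid $\tau_i$ with apexes $q_{i-1}$ and $q_i$. We take the interiors of the $\tau_i$ to be pairwise disjoint, contained in $C$, and to miss all the $q_j$.

Give $q_1,\dots,q_{m-1}$ the label $b$. This produces a sketch that extends $f$ and is open except at these points. As $d(b)<d(a)\le n$, Lemma~\ref{lem:pat} gives an onto $(b,r)$-pattern of dimension $n-1$. Insert it along every $\theta_i$. This is allowed, since the apexes are labelled $b$ or $a$. By Lemma~\ref{lem:ins} the result is interior.

Every point that receives the label $b$ in the $i$-th insertion lies on a path from $q_{i-1}$ to $q_i$ whose intermediate points are all labelled $b$, and such points exist because the pattern is onto. So these points and $q_1,\dots,q_{m-1}$ belong to the successor of $B$, which has $x$ in its closure. All new pieces have labels in $\sups b$. Folding adds no new pieces, and it restores completeness by Lemma~\ref{lem:sat}.
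\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:nec}. Conversely, Lemmas~\ref{lem:step1} and~\ref{lem:step2} turn a sketch of finite index into a complete labelling. Suppose it has a piece that is not full, and let $k$ be the greatest depth of the label of such a piece. Then $k\ge1$. Apply Lemma~\ref{lem:step3} to such a piece and a label that it fails to touch. Full pieces remain full, and new pieces have labels of depth less than $k$. So the number of pairs $(B,a)$, where $B$ has a label of depth $k$ and fails to touch an element $a$ below that label, decreases. After finitely many applications $k$ decreases. Eventually all pieces are full.
\end{proof}

\section{Weak Realisations}\label{sec:weak}

We now turn to \slcsE{} and to frames that need not be posets. Here there are no local conditions and the dimension plays no role. The idea is to give every node an $n$-dimensional region.

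\begin{thm}\label{thm:weak}
Let $M$ be a manifold of dimension $n\ge3$ and $W$ a connected frame. Then $W$ has a weak realisation on $M$ if and only if there is a continuous map $M\to X(W)$ of finite index.
\end{thm}

\begin{proof}
Necessity is Lemma~\ref{lem:nec}. For the converse, let $Y$ be the complex with vertex set $W\times\{0,1\}$ whose simplices are the sets that project onto simplices of $X(W)$. It deformation retracts linearly onto its copy $X(W)\times\{0\}$. So there are a triangulation $K$ of $M$ and a simplicial map $h:K\to Y$ of finite index.

Let $F$ be the set of simplices of $Y$ of dimension at most $n$, ordered by \emph{reverse} inclusion. The depth of $s$ is $\dim s$, and $\sups s$ is the set of its proper faces. Hence $F$ is connected and $n$-admissible, and $G(F)=\pi_1(Y)$.

A $k$-cell of the barycentric subdivision of $K$ corresponds to a chain $\sigma_0<\dots<\sigma_k$. Label it by the simplex $h(\sigma_0)$. Enlarging the chain can only shrink $\sigma_0$, and $\dim h(\sigma_0)\le n-k$. So this labelling $g$ is a sketch. Along an edge loop of $K$ its labels trace the image loop in $Y$, so $g_*=h_*$. By Theorem~\ref{thm:main} there is a realisation $f:M\to F$.

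For each $s\in F$ choose a node $\lambda(s)$ in the projection of $s$ that is $R$-related to all nodes of that projection. This is possible by the definition of $X(W)$. We impose one constraint, using an arbitrary linear order on $W$. For distinct nodes with $aRb$, put $\lambda(\{(a,i),(b,i)\})=a$, where $i=0$ if $a$ precedes $b$ and $i=1$ otherwise. If also $bRa$, that pair uses the other value of $i$, so there is no conflict. The map $\lambda:F\to W$ has the following properties.
\begin{enumerate}
\item If $s\le s'$, then $\lambda(s)R\lambda(s')$.
\item If $aRb$, there are $s\le s'$ with $\lambda(s)=a$ and $\lambda(s')=b$.
\item Each fibre $\lambda^{-1}(a)$ is connected. Indeed, each of its elements is below $\{(a,0)\}$ or $\{(a,1)\}$, and these two are above $\{(a,0),(a,1)\}$.
\end{enumerate}
By (1), the labelling $\lambda\circ f$ satisfies (W1). By (3) and the lifting property, each of its pieces with label $a$ contains a piece of $f$ with label $s$, for every $s\in\lambda^{-1}(a)$. Together with (2), fullness of the pieces of $f$ now gives (W2), and openness of $f$ gives (W3).
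\end{proof}

The conditions become purely algebraic for the simplest solids. Let $B^n_k\subseteq\reals^n$ be the product of $[0,1]^{n-2}$ and a square with $k$ holes. So $B^n_0$ is the cube and $B^3_k$ is a solid with $k$ unknotted tunnels.

\begin{cor}\label{cor:cube}
Let $n\ge3$, let $W$ be a connected frame and let $F$ be a finite connected poset.
\begin{enumerate}
\item Let $M$ be an $n$-manifold with finite fundamental group, for instance a convex polyhedron. Then $W$ has a weak realisation on $M$ iff $\pi_1(X(W))$ is finite, and $F$ has a realisation on $M$ iff it is $n$-admissible and $G(F)$ is finite.
\item On $B^n_k$ the same holds, with ``is finite'' replaced by ``has a subgroup of finite index generated by $k$ elements''.
\end{enumerate}
In particular, every connected frame has a weak realisation on some $B^3_k$, and every connected $n$-admissible poset has a realisation on some $B^n_k$.
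\end{cor}

\begin{proof}
Necessity follows from Theorems~\ref{thm:main} and~\ref{thm:weak}, since $\pi_1(B^n_k)$ is free of rank $k$. For sufficiency in (1), use a constant map. In (2), $B^n_k$ is homotopy equivalent to a wedge of $k$ circles, so every homomorphism to $\pi_1(X(W))$ is induced by a map. Moreover, $B^n_k$ is a ball with $k$ handles $[0,1]\times[0,1]^{n-1}$. Label the ball by a room, and label each handle, along its first coordinate, by a closed walk in $\Gamma$. These sketches induce all homomorphisms to $G(F)$. The last claim holds because both groups are finitely generated.
\end{proof}

\begin{exa}
The cell poset of a triangulated projective plane has group $\mathbb Z/2$. So it is realised on the three-dimensional cube, and by Lemma~\ref{lem:nec} every realisation there has at least two pieces with each label. The cell poset of a triangulated torus has group $\mathbb Z^2$. It is realised on $B^3_2$, but not even weakly on $B^3_0$ or $B^3_1$.\closeex
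\end{exa}

\begin{rem}\label{rem:plane}
The hypothesis $n\ge3$ is needed. Let $W$ have seven nodes, all related to each other, so that $X(W)$ is a simplex. In a weak realisation on the square, every piece would border on at least six others. The adjacency graph of the pieces is a minor of the $1$-skeleton of a barycentric subdivision of the square. It is therefore planar, and has a vertex of degree at most five.\closerem
\end{rem}

\section{The Logics of Manifolds}\label{sec:logics}

In this section we use the realisation theorems to compare the logics of manifolds, and to settle whether they can be axiomatised.

\subsection{Classification}

\begin{thm}\label{thm:class}
Let $M$ be a manifold of dimension at least $3$.
\begin{enumerate}
\item For every connected polyhedron $N$, we have $\Log_\eta(M)\subseteq\Log_\eta(N)$ iff there is a continuous map $M\to N$ of finite index.
\item For every manifold $N$, we have $\Log_\gamma(M)\subseteq\Log_\gamma(N)$ iff there is such a map and $\dim M\ge\dim N$.
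\end{enumerate}
\end{thm}

\begin{proof}
Each inclusion says that every formula satisfiable on $N$ is satisfiable on $M$. For a triangulation $L$ of $N$, sending each point to its cell is a realisation of $L$ on $N$. By Lemma~\ref{lem:transfer} and Proposition~\ref{prop:char}, the inclusion in (1) therefore holds iff every such $L$ has a weak realisation on $M$. The inclusion in (2) holds iff every such $L$ has a realisation on $M$. Since $X(L)$ triangulates $N$, part (1) follows from Theorem~\ref{thm:weak}.

For (2), put $n=\dim M$ and $m=\dim N$. If $L$ has a realisation on $M$, Lemma~\ref{lem:nec} gives a map of finite index and shows that $m\le n$. Conversely, suppose that $m\le n$ and that $h:M\to N$ has finite index. By (M1), $L$ is $n$-admissible and $d(\sigma)=m-\dim\sigma$ for every cell $\sigma$. Choose $h$ as in (M3), and let $g(x)$ be the cell containing $h(x)$. Then $g$ is a sketch. The cells of depth at most $2$ make up $N\setminus L^{(m-3)}$, so $G(L)\cong\pi_1(N)$ by (M2), and $g_*$ corresponds to $h_*$. Theorem~\ref{thm:main} gives a realisation of $L$ on $M$.
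\end{proof}

So, for manifolds of dimension at least three, $\Log_\eta$ is a homotopy invariant, and $\Log_\gamma$ depends only on the homotopy type and the dimension.

\begin{exa}
All simply connected $3$-manifolds have the logics of the cube. This includes a cube with any number of cavities. In contrast, $\Log_\eta(B^3_{k+1})$ is strictly included in $\Log_\eta(B^3_k)$, because a subgroup of finite index in a free group of rank $k+1$ needs more than $k$ generators. The exterior of a non-trivial knot maps to the circle with index $1$, and its group contains $\mathbb Z^2$. Its logic is therefore strictly included in that of the solid torus.\closeex
\end{exa}

\begin{cor}
Closed hyperbolic manifolds of dimension at least $3$ with the same \slcsE{} logic are isometric.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:class} there are homomorphisms of finite index in both directions between the fundamental groups. These groups are finitely generated, residually finite and torsion-free. An endomorphism of finite index of such a group is injective~\cite{Hir77}, so both composites are injective. By Mostow rigidity~\cite{Mos73}, the finite cover corresponding to the image of a composite is isometric to the manifold it covers. Comparing volumes shows that the index is $1$. So the groups are isomorphic, and Mostow rigidity applies once more.
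\end{proof}

\subsection{An Axiomatisation for All $n$-Manifolds}
The logic $\PLR$ of~\cite{BBCFG24} has $\Box$ as a primitive, with dual $\Diamond$. It extends the Grzegorczyk logic $\mathsf{Grz}$ with the axioms
\[
\Psi\lor(\Phi\land\gamma(\Phi,\Psi))\to\Box(\Phi\to\gamma(\Phi,\Psi)),\qquad
\Diamond(\Phi\land\gamma(\Phi,\Psi))\to\gamma(\Phi,\Psi),
\]
the rule that $\gamma$ is monotone in both arguments, and the induction rule
\[
\frac{\Psi\to\Box(\Phi\to\Psi)\qquad\Phi\land\Diamond(\Phi\land\Psi)\to\Psi}{\gamma(\Phi,\Psi)\to\Diamond(\Phi\land\Psi)}.
\]
It is sound for finite posets. Let $\PLR_n$ be $\PLR$ with three further axiom schemes, the modal versions of those in~\cite{ABGM23}. The first is the bounded depth axiom that excludes chains of $n+2$ elements. The others are the Jankov--Fine formulas of the \emph{three-fork} (a root below three maximal elements) and of the \emph{Scott frame} (a root below the disjoint union of a point and a two-element chain). A finite poset refutes the Jankov--Fine formula of $Q$ iff one of its upsets has a p-morphism onto $Q$~\cite{CZ97}. The following lemma is proven in Appendix~\ref{apx:fmp}.

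\begin{lem}\label{lem:fmp}
$\PLR_n$ is sound and complete for finite $n$-admissible posets.\qed
\end{lem}

\begin{thm}\label{thm:axioms}
Let $n\ge3$. A formula is provable in $\PLR_n$ iff it is valid on all $n$-manifolds, iff it is valid on all the solids $B^n_k\subseteq\reals^n$. This logic is decidable.
\end{thm}

\begin{proof}
Cell posets of $n$-manifolds are $n$-admissible, which gives soundness. By Lemma~\ref{lem:fmp}, an unprovable formula fails in a finite $n$-admissible poset, and hence in a connected one. By Corollary~\ref{cor:cube} and Lemma~\ref{lem:transfer} it fails on some $B^n_k$. Both proofs and finite countermodels can be enumerated, so the logic is decidable.
\end{proof}

\subsection{Undecidability for a Single Manifold}
The situation is the opposite as soon as the shape is fixed.

\begin{thm}\label{thm:undec}
Let $M$ be a manifold of dimension at least $3$.
\begin{enumerate}
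\item It is $\Sigma^0_1$-complete to decide whether a finite Kripke model is a minimal model, for \slcsE, of a polyhedral model on $M$.
\item $\Log_\eta(M)$ and $\Log_\gamma(M)$ are $\Pi^0_1$-complete, and so are the two logics of the class of all convex polyhedra. None of them is recursively axiomatisable.
\item There is no computable function $\beta$ such that every minimal model with $s$ nodes that arises from the cube $[0,1]^3$ arises from a mesh of the cube with at most $\beta(s)$ cells.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $M$ has rational vertices. Whether an abstract complex occurs as a triangulation of $M$ is a first-order statement about the real coordinates of its vertices, and so is decidable~\cite{Tar51}. Hence the polyhedral models on $M$ can be enumerated up to isomorphism of their cell poset models. Checking formulas and minimising are effective, which gives the upper bounds. For convex polyhedra it suffices to enumerate models on cubes of all dimensions.

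Triviality of a finitely presented group $G$ is $\Sigma^0_1$-complete, by the Novikov--Boone and Adian--Rabin theorems~\cite{LS77}. Let $\pi_1(M)$ be generated by $\rho$ elements and put $k=2\rho+2$. From a presentation of $G$, compute a finite connected simplicial complex whose fundamental group is the free product $G'$ of $k$ copies of $G$. Let $W$ be its cell poset, so that $\pi_1(X(W))=G'$. We claim that $W$ has a weak realisation on $M$ iff $G$ is trivial.

If $G$ is trivial, apply Theorem~\ref{thm:weak} to a constant map. Otherwise, consider a subgroup of finite index $i$ in $G'$. Let $o$ be the total number of orbits of the $k$ factors on its $i$ cosets, and let $e$ of these orbits be singletons. Then $o-e\le ik/2$. By the Kurosh theorem~\cite[\S I.5.5]{Ser80}, the subgroup is the free product of a free group of rank $1+i(k-1)-o$ and of $o$ stabilisers, one for each orbit. The $e$ singletons contribute copies of $G$. By Grushko's theorem~\cite{LS77}, the number of generators of the subgroup is at least
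\[
1+i(k-1)-o+e\;\ge\;1+i(k/2-1)\;\ge\;k/2\;>\;\rho.
\]
So the subgroup is not an image of $\pi_1(M)$, and the claim follows from Lemma~\ref{lem:nec}.

By Proposition~\ref{prop:char}, the claim gives hardness in (1). It also shows that $\neg\chi^\eta_W$ is valid on $M$ iff $G$ is non-trivial, which gives hardness in (2). For convex polyhedra take $\rho=0$. If $G$ is trivial, then $\chi^\eta_W$ is satisfiable on $[0,1]^3$. If not, Lemma~\ref{lem:nec} excludes every convex polyhedron. Finally, a function $\beta$ as in (3) would decide the problem in (1) for the cube by a finite search.
\end{proof}

\section{Conclusions}\label{sec:concl}

Minimisation passes from a mesh to a finite model. We have described when one can pass back to a mesh of a prescribed shape. For manifolds of dimension at least three, \slcsE{} detects exactly which finite complexes receive a map of finite index from the manifold, and \slcsG{} distinguishes manifolds further only by their dimension (Theorem~\ref{thm:class}). Validity over all solids of a given dimension is decidable and has a finite calculus (Theorem~\ref{thm:axioms}). Validity over one fixed solid, even the cube, has neither property (Theorem~\ref{thm:undec}).

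The realisation theorems do not extend to surfaces (Remark~\ref{rem:plane}), and we have not characterised the models realised on polyhedra that are not manifolds. The exact complexity of $\PLR_n$ is another question for future work. Finally, the construction of Section~\ref{sec:build} suggests a method for synthesising meshes from specifications, for which it would be useful to bound the size of the mesh in terms of the length of the coset enumeration.

\begin{thebibliography}{BBCFG24}

\bibitem[ABGM23]{ABGM23} S.~Adam-Day, N.~Bezhanishvili, D.~Gabelaia, and V.~Marra. The intermediate logic of convex polyhedra. arXiv:2307.16600, 2023.

\bibitem[BBC+26]{BBC+26} N.~Bezhanishvili, L.~Bussi, V.~Ciancia, D.~Gabelaia, M.~Jibladze, D.~Latella, M.~Massink, and E.~P. de~Vink. Weak simplicial bisimilarity and minimisation for polyhedral model checking. \emph{Log. Methods Comput. Sci.}, 22(1:6), 2026. arXiv:2411.11428.

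\bibitem[BBCFG24]{BBCFG24} N.~Bezhanishvili, L.~Bussi, V.~Ciancia, D.~Fern\'andez-Duque, and D.~Gabelaia. Logics of polyhedral reachability. In \emph{Advances in Modal Logic} 15, pages 187--204, 2024.

\bibitem[BCG+22]{BCG+22} N.~Bezhanishvili, V.~Ciancia, D.~Gabelaia, G.~Grilletti, D.~Latella, and M.~Massink. Geometric model checking of continuous space. \emph{Log. Methods Comput. Sci.}, 18(4:7), 2022.

\bibitem[BCLM19]{BCLM19} G.~Belmonte, V.~Ciancia, D.~Latella, and M.~Massink. VoxLogicA: a spatial model checker for declarative image analysis. In \emph{TACAS 2019}. Springer, 2019.

\bibitem[BMMP18]{BMMP18} N.~Bezhanishvili, V.~Marra, D.~McNeill, and A.~Pedrini. Tarski's theorem on intuitionistic logic, for polyhedra. \emph{Ann. Pure Appl. Logic}, 169(5):373--391, 2018.

\bibitem[CLLM16]{CLLM16} V.~Ciancia, D.~Latella, M.~Loreti, and M.~Massink. Model checking spatial logics for closure spaces. \emph{Log. Methods Comput. Sci.}, 12(4), 2016.

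\bibitem[CZ97]{CZ97} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem[Dek23]{Dek23} P.~M. Dekker. \emph{Polyhedral semantics of modal logic}. MSc thesis, University of Amsterdam, 2023.

\bibitem[GF26]{GF26} A.~Gagarin and D.~Fern\'andez-Duque. Topological logics of path-reachability. arXiv:2606.31874, 2026.

\bibitem[Hir77]{Hir77} R.~Hirshon. Some properties of endomorphisms in residually finite groups. \emph{J. Austral. Math. Soc. Ser.~A}, 24:117--120, 1977.

\bibitem[Hud69]{Hud69} J.~F.~P. Hudson. \emph{Piecewise Linear Topology}. Benjamin, 1969.

\bibitem[KNPZ13]{KNPZ13} R.~Kontchakov, Y.~Nenov, I.~Pratt-Hartmann, and M.~Zakharyaschev. Topological logics with connectedness over Euclidean spaces. \emph{ACM Trans. Comput. Log.}, 14(2), 2013.

\bibitem[LS77]{LS77} R.~C. Lyndon and P.~E. Schupp. \emph{Combinatorial Group Theory}. Springer, 1977.

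\bibitem[McC66]{McC66} M.~C. McCord. Singular homology groups and homotopy groups of finite topological spaces. \emph{Duke Math. J.}, 33:465--474, 1966.

\bibitem[Mos73]{Mos73} G.~D. Mostow. \emph{Strong Rigidity of Locally Symmetric Spaces}. Princeton University Press, 1973.

\bibitem[RS72]{RS72} C.~P. Rourke and B.~J. Sanderson. \emph{Introduction to Piecewise-Linear Topology}. Springer, 1972.

\bibitem[Ser80]{Ser80} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem[Sma57]{Sma57} S.~Smale. A note on open maps. \emph{Proc. Amer. Math. Soc.}, 8:391--393, 1957.

\bibitem[Sta83]{Sta83} J.~R. Stallings. Topology of finite graphs. \emph{Invent. Math.}, 71:551--565, 1983.

\bibitem[Tar51]{Tar51} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\bibitem[TC36]{TC36} J.~A. Todd and H.~S.~M. Coxeter. A practical method for enumerating cosets of a finite abstract group. \emph{Proc. Edinburgh Math. Soc.}, 5:26--34, 1936.

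\bibitem[Wal75]{Wal75} J.~J. Walsh. Monotone and open mappings on manifolds.~I. \emph{Trans. Amer. Math. Soc.}, 209:419--432, 1975.

\bibitem[Wal76]{Wal76} J.~J. Walsh. Monotone and open mappings onto ANR's. \emph{Proc. Amer. Math. Soc.}, 60:286--288, 1976.

\end{thebibliography}

\appendix

\section{Detailed Proofs}\label{apx}

\subsection{Proof of Lemma~\ref{lem:transfer}}\label{apx:transfer}
We use induction on formulas, where only the modal case needs an argument. By (W1), $f$ maps $\pm$-paths in an adapted triangulation to $\pm$-paths in $W$. Since points and their cells satisfy the same formulas, a modal formula true at $x$ is true at $f(x)$.

Conversely, let $a_0,\dots,a_\ell$ be a $\pm$-path from $f(x)$. We follow it by a path from $x$. Suppose first that $f$ is a realisation. By openness, a step $a_i\le a_{i+1}$ can be followed by a segment that enters the fibre of $a_{i+1}$ immediately. By fullness, a step $a_i\ge a_{i+1}$ can be followed by a path that stays in the current piece until its last point, which is labelled $a_{i+1}$. The first step is of the former kind and the last step is of the latter. So the intermediate points have labels among $a_1,\dots,a_{\ell-1}$, as required for $\gamma$.

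If $f$ is a weak realisation, follow the last step in the same way, using (W2), and follow the earlier steps by the lifting property. All points before the last then have labels among $a_0,\dots,a_{\ell-1}$, as required for $\eta$.\qed

\subsection{Proof of Proposition~\ref{prop:char}}\label{apx:char}
The formula $\forall\,\mathit{one}$ says that the letters $p_a$ denote the fibres of a labelling. At a point of a piece $B$ labelled $b$, the formula $\eta(p_b,p_a)$ holds iff $B$ touches $a$. At a point of a piece $B$ labelled $a$, the formula $\eta(p_a\lor p_b,p_b)$ holds iff $B$ borders on $b$: consider the first cell outside $B$ on a witnessing $\pm$-path. So the three large conjunctions in $\chi^\eta$ express (W1), (W2) and (W3), and the extra conjunct of $\chi^\gamma$ expresses openness. This shows that (1) and (2) are equivalent.

Given (1), pull back the valuation of $\calK$. The labelling is onto, so (3) follows from Lemma~\ref{lem:transfer}.

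Assume (3), with polyhedral model $\calP$. As $\calK$ is finite and reduced, each node $a$ is defined in $\calK$ by a formula $\Theta_a$. Substitute $\Theta_a$ for $p_a$ in the characteristic formula. The result holds throughout $\calK$: for $aRb$, the $\pm$-paths $(b,b,a)$ and $(a,b,b)$ witness the positive requirements, and the negative ones hold by the condition on the last step of a $\pm$-path. Hence it holds in $\calP$. The $\Theta_a$ denote polyhedral sets in $\calP$, which gives (2).\qed

\subsection{Proof of Lemma~\ref{lem:nec}}\label{apx:nec}
(1) Let $f$ be the weak realisation and $K$ an adapted triangulation. By (W1), $f$ induces a simplicial map $X(K)\to X(W)$. Fix a base cell $\sigma_0$ with label $a$, and let $H$ be the image of the fundamental group. Let $B_1,\dots,B_m$ be the pieces labelled $a$, and choose walks $\beta_i$ from $\sigma_0$ to a cell of $B_i$.

A closed walk $u$ at $a$ lifts to a walk from $\sigma_0$ that ends in some $B_i$. Prolong the lift inside $B_i$ to the end of $\beta_i$, and return along $\beta_i$. This shows that $[u]\in H\,[f\beta_i]$. So $H$ has index at most $m$.

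(2) The realisation $f$ is onto and is a sketch, so all depths are at most $n$. Let $d(a)\ge1$, and let $\sigma$ be maximal among the cells labelled $a$. As $f$ is interior, it maps the cells strictly above $\sigma$ monotonically onto $\sups a$. If $\sigma$ has codimension at least $2$, then $\sups a$ is connected by (M1). This is always the case when $d(a)\ge2$, and for $d(a)=1$ it means that $\sups a$ is a singleton. Otherwise $\sigma$ has codimension $1$, and $\sups a$ has at most two elements. So $F$ is $n$-admissible.

The lift of a walk in $F_2$ uses only cells labelled in $F_2$. The argument for (1), applied to the connected poset of these cells, shows that $f_*$ has finite index.\qed

\subsection{Proof of Lemma~\ref{lem:ins}}\label{apx:ins}
Take the barycentre of $\theta$ as origin. Write points as $(p,q)$, with $p$ in the span of $\theta$ and $q$ in the span of $D$. If $\mu$ and $\nu$ are the Minkowski functionals of $\theta$ and $D$, then $Z$ is given by $\mu(p)+\nu(q)\le1$. The map
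\[
(p,q)\mapsto\bigl(p,\;q/(1-\mu(p))\bigr)
\]
is a homeomorphism from $Z\setminus\partial\theta$ onto $\theta^\circ\times D$, and its second component is the point $v$ of Definition~\ref{def:ins}. The join of $\partial\theta$ with a triangulation of $D$ adapted to $h$ triangulates $Z$. So $f'$ has polyhedral fibres.

Since $D\subseteq\tau^\circ$, we have $Z\setminus\partial\theta\subseteq\tau^\circ$. Thus $Z\cap\partial\tau=\theta\cap\partial\tau$, and this set has dimension at most $m-2$. Radial projection from the origin shows that $\tau^\circ\setminus Z$ is homeomorphic to $(\partial\tau\setminus\theta)\times(0,1)$. It is therefore connected, and its closure contains $\partial\tau$.

We next determine $\seen{f'}x$, distinguishing three cases.

\noindent\textbf{Case A:} $x\in\tau^\circ\setminus\partial\theta$. Near $x$, either $f'$ is constantly $r$, or it is the composite of $h$ with the projection $\theta^\circ\times D^\circ\to D^\circ$. In both cases $\seen{f'}x=\up f'(x)$.

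\noindent\textbf{Case B:} $x\in\tau^\circ\cap\partial\theta$. The segments from $x$ to $D$ show that all values of $h$ occur arbitrarily near $x$. Hence $\seen{f'}x=\{a\}\cup h(D)=\up a$.

\noindent\textbf{Case C:} $x\notin\tau^\circ$. Labels change only in $\tau^\circ$, and $r$ still occurs near every point of $\partial\tau$. So $\seen fx\subseteq\seen{f'}x$, with equality unless $x\in\theta$. If $x\in\theta$, the additional labels lie in $\up a\subseteq\up f(x)$, and $\seen{f'}x\supseteq\sups a$.

This proves continuity and the claims about openness. The dimension bound for a sketch holds on $\tau^\circ$ because $f'$ is interior there, and it holds elsewhere because $f'=f$.

Let $C$ be the chamber containing $\tau^\circ$. Every other piece of $f$ lies in a piece of $f'$, which we take as its successor. The chamber $C$ misses $\theta\cap\partial\tau$, where the labels are at most $a$. So $C\setminus Z$ arises from $C$ by replacing $\tau^\circ$ with the connected set $\tau^\circ\setminus Z$, whose closure still contains $\partial\tau$. Hence $C\setminus Z$ is connected, and we take its piece as the successor of $C$.

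Touching a label other than one's own is witnessed outside $\tau^\circ$, and so it persists. Adjacency is witnessed by an $(m-1)$-dimensional set outside $\tau^\circ$. Near the points of that set outside $\theta$ nothing changes, so adjacency persists too. New pieces lie in $Z$ and have labels in $\up a$. Finally, the points with $v\in\partial D$ are labelled $r$ and lie in the closure of $\tau^\circ\setminus Z$. They belong to the successor of $C$, and they accumulate at every point of $\partial\theta$.\qed

\subsection{Proof of Lemma~\ref{lem:pat}}\label{apx:pat}
If $a=r$, take the constant labelling. So assume $a<r$. We prove both statements by induction on $k$.

\noindent\textbf{Onto patterns for $k=1$.} Here $a$ is a wall. Label an interval by $r,a,r',a,r$, where $r'$ is the other room above $a$, or $r'=r$ if there is none. By admissibility this labelling is interior.

\noindent\textbf{Patterns of dimension $k$, from onto patterns of dimension $k$.} Only the case $d(a)=k+1$ is new. In that case $\sups a$ is connected and its elements have depth at most $k$. Start with the constant labelling $r$ of $D$. Suppose some $b\in\sups a$ does not yet occur, but lies below a room $r'$ that does. Choose a small $k$-simplex in $D^\circ$ within the fibre of $r'$, and relabel it by an onto $(b,r')$-pattern. The labelling remains interior, and its image grows within $\sups a$.

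When this is no longer possible, the image is closed upwards in $\sups a$, since the labelling is interior. It is also closed downwards in $\sups a$, since each of its elements lies below a room in the image. By connectedness it is all of $\sups a$.

\noindent\textbf{Onto patterns of dimension $k+1$, from patterns of dimension $k$.} Let $d(a)\le k+1$. Label a $(k+1)$-simplex by $r$, and insert an $(a,r)$-pattern of dimension $k$ along a segment in its interior. By Lemma~\ref{lem:ins} the result is interior. It equals $r$ near the boundary, and its image is $\up a$.\qed

\subsection{Proof of Lemma~\ref{lem:fold}}\label{apx:fold}
If $f$ is not folded, one of the following cases applies. In each we construct an interior extension of $f$ with no new pieces and with one chamber fewer. Iterating proves the lemma.

\noindent\textbf{Case A:} two chambers with the same label $r$ lie on the two sides of an $(n-1)$-cell $\sigma$ labelled $w$. Openness at $\sigma$ gives $\up w=\{w,r\}$. Give the label $r$ to the relative interior of a small $(n-1)$-simplex inside $\sigma$. The labelling remains interior, and the two chambers merge. The rest of $\sigma$ is connected, as $n-1\ge2$, and its closure still contains $\partial\sigma$. So no piece is split, and touching and adjacency persist.

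\noindent\textbf{Case B:} Case A does not apply, and a chamber $C$ with label $r$ is $w$-adjacent to distinct chambers $C_1$ and $C_2$, across $(n-1)$-cells $\sigma_1$ and $\sigma_2$. Then $C_1$ and $C_2$ have the same label $r'\ne r$, and $\up w=\{w,r,r'\}$. The set $V=C\cup\sigma_1\cup\sigma_2$ is a non-compact PL manifold whose boundary contains $\sigma_1$ and $\sigma_2$. Following a gallery, join a point of $\sigma_1$ to a point of $\sigma_2$ by a polygonal arc $\alpha$ through the interior of $V$.

Let $T$ be a regular neighbourhood of $\alpha$ in $V$. It is a tube $E\times[0,1]$, where $E$ is an $(n-1)$-ball, and it meets the boundary of $V$ in its two end discs. Moreover, $C\setminus T$ is homeomorphic to $C\setminus\alpha$~\cite[Chs.~3 and~4]{RS72}. Give $E^\circ\times[0,1]$ the label $r'$ and $\partial E\times[0,1]$ the label $w$.

The set $C_1\cup C_2\cup(E^\circ\times[0,1])$ is open and connected. At every point of $\partial E\times[0,1]$ exactly the labels $w$, $r$ and $r'$ occur nearby, and nothing changes near points outside $T$. So the labelling remains interior, and $C_1$ and $C_2$ merge.

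As $n\ge3$, the arc $\alpha$ has codimension at least $2$, and $C\setminus T$ is connected by (M2). Each $\sigma_i$ remains connected when the open end disc is removed, and $\partial E\times[0,1]$ is attached to both. Hence no piece is split and none is created. Every touching and every adjacency has a witness outside $T$, and so persists.\qed

\subsection{Proof of Lemma~\ref{lem:fmp}}\label{apx:fmp}
We first check that a finite poset validates the three additional axioms iff it is $n$-admissible. The condition on depth is standard. If $d(a)=1$ and $\sups a$ has at least three elements, then $\up a$ has a p-morphism onto the three-fork. If $d(a)\ge2$ and $\sups a$ is disconnected, choose a component with a non-maximal element. Send its maximal elements to the top of the two-element chain of the Scott frame, and its other elements to the bottom of that chain. Send the other components to the remaining maximal point, and $a$ to the root. This is a p-morphism.

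Conversely, suppose an upset has a p-morphism onto one of the two frames, and let $a$ be maximal in the preimage of the root. Then $\sups a$ has at least three components, or it is disconnected and $d(a)\ge2$. Both contradict admissibility. Soundness follows.

For completeness, let $\Phi$ be unprovable and let $A$ be the Lindenbaum algebra of $\PLR_n$. Let $A_0$ be generated by the classes of the subformulas of $\Phi$ under the Boolean operations and $\Diamond$. Extensions of $\mathsf{S4}$ of bounded depth are locally tabular~\cite[\S12.4]{CZ97}, so $A_0$ is finite. It is thus the algebra of subsets of a finite frame $F$. This frame validates $\mathsf{Grz}$ and the additional axioms, so it is an $n$-admissible poset.

It remains to show the following. If $u,v\in A_0$ and the element $c=\gamma(u,v)$ of $A$ lies in $A_0$, then $c$ equals the set $e$ obtained by evaluating $\gamma(u,v)$ in $F$. By induction, each subformula of $\Phi$ then denotes its own class, and $\Phi$ fails in $F$.

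The two axioms for $\gamma$ give $v\cup(u\cap c)\subseteq\Box(u\to c)$ and $\Diamond(u\cap c)\subseteq c$. Take a $\pm$-path $x_0,\dots,x_\ell$ witnessing $x_0\in e$. The first inclusion gives $x_{\ell-1}\in u\cap c$. Going backwards, we use the first inclusion when $x_{i-1}\ge x_i$ and the second when $x_{i-1}\le x_i$. We find that all intermediate points lie in $u\cap c$, and finally that $x_0\in c$. So $e\subseteq c$.

Now put $z=v\cup(u\cap e)$. Prefixing $\pm$-paths shows that $z\subseteq\Box(u\to z)$ and $\Diamond(u\cap z)\subseteq e$. The latter implies $u\cap\Diamond(u\cap z)\subseteq z$. So both premises of the induction rule hold for $u$ and $z$. That rule and monotonicity give, in $A$,
\[
c\le\gamma(u,z)\le\Diamond(u\cap z)\le e.
\]
Hence $c=e$.\qed

\end{document}
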